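\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\Var}{\operatorname{\bf Var}}
\newcommand{\chic}{\chi_{\mathrm{c}}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{A devil's staircase in the coloring of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the circular chromatic number of $G_{n,p}$, $p=c/n$, as a function of $c$. We show that, apart from the effect of short odd cycles, it follows a devil's staircase. It increases without jumps, it locks onto every rational $r>2$ for an interval of values of $c$, and it locks onto no irrational. Inside the interval belonging to $r$, it is w.h.p. exactly $r$, unless a short odd cycle makes it larger. The positions of the intervals are allowed to depend on $n$. This proves the conjecture of Frieze and Pegden that the circular chromatic numbers of random graphs are dense. It also gives their sharp threshold conjecture for odd cycles, with a threshold that may depend on $n$.
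\end{abstract}

\section{Introduction}
As the constant $c$ grows, the chromatic number of $G_c=G_{n,c/n}$ climbs through the integers in sudden steps. Achlioptas and Friedgut \cite{AF} showed that $k$-colorability has a sharp threshold, possibly depending on $n$, for each $k\geq 3$. Achlioptas and Naor \cite{AN} determined $\chi(G_c)$ to within one.

In this paper we ask what happens between the steps. For real $r\geq2$, an \emph{$r$-coloring} of $G$ is a map $\theta:V(G)\to\mathbb R/\Z$ which places adjacent vertices at distance at least $1/r$. The \emph{circular chromatic number} $\chic(G)$ is the least such $r$, and $\chi(G)=\lceil\chic(G)\rceil$ if $G$ has an edge. For coprime $k>2d$, we have $\chic(G)\leq k/d$ if and only if $G$ has a homomorphism to the graph $K_{k/d}$ on $\Z_k$ in which $a\sim b$ when $b-a\in\{d,\dots,k-d\}$. Thus $K_{k/1}=K_k$ and $K_{(2\ell+1)/\ell}=C_{2\ell+1}$. (See Zhu \cite{Zhu}.) Short odd cycles give a local obstruction. We have $\chic(G)\geq g(G)$, where $g(G)=2+1/\ell$ if $G$ has odd girth $2\ell+1$, and $g(G)=2$ if $G$ is bipartite.

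Frieze and Pegden \cite{FP} began the study of $\chic(G_c)$. They showed that if $c-1$ is small in terms of $\ell$, then w.h.p. $G_c$ maps to $C_{2\ell+1}$ unless it contains a shorter odd cycle. They made three conjectures. The first, that $\chic(G_c)$ is bounded away from 2 for each $c>1$, was proved by Gishboliner, Krivelevich and Kronenberg \cite{GKK}. The second says that homomorphisms to $C_{2\ell+1}$ have a sharp threshold once shorter odd cycles are set aside. The third says that there are no gaps: for $2\leq a<b$ there is a $c$ for which $\Pr(a<\chic(G_c)<b)$ does not tend to zero. Sharp thresholds for connected target graphs containing a triangle are due to Hatami and Molloy \cite{HM}, and homomorphisms to odd cycles were studied by the cavity method in \cite{SGZ}.

Our main theorem describes the evolution of $\chic(G_c)$ over the whole range of $c$.

\begin{theorem}\label{t.stair}
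Every sequence $n\to\infty$ has a subsequence along which the following hold, for some continuous nondecreasing function $f$ from $(0,\infty)$ onto $[2,\infty)$.
\begin{enumerate}[(a)]
\item For every $c$, $\chic(G_c)-\max\{f(c),g(G_c)\}\to0$ in probability.
\item For $r>2$, the set $f^{-1}(r)$ is an interval of positive length if $r$ is rational, and a single point if $r$ is irrational.
\item If $r>2$ and $c$ is interior to $f^{-1}(r)$, then w.h.p. $\chic(G_c)=\max\{r,g(G_c)\}$.
\end{enumerate}
\end{theorem}

Note that $g\leq3$, so $g$ plays no role once $f(c)\geq3$. By \cite{GKK}, $f(c)>2$ for $c>1$. Hence $f$ is continuous and yet locally constant on a dense open set. Choosing $c$ with $a<f(c)<b$ proves the third conjecture of Frieze and Pegden, since $G_c$ has girth above any given constant with probability bounded away from zero.

The two results behind Theorem \ref{t.stair} need no subsequences. Let $U_r(G)$ be the least number of edges whose deletion makes $G$ $r$-colorable, and let $\mu_r(c)=\E U_r(G_c)$. For $r>2$, define $c_r(n)$ by
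\[\mu_r(c_r(n))=n^{2/3}.\]
Then $c_r(n)\geq1-o(1)$, and a first moment argument shows that $c_r(n)$ is bounded. Since $\Var U_r(G_c)=O(n)$, w.h.p. $G_c$ is not $r$-colorable for $c\geq c_r(n)$.

Given a homomorphism $\phi:G\to K_{k/d}$, call an edge $vw$ \emph{tight}, and direct it from $v$ to $w$, if $\phi(w)=\phi(v)+d$. Let $\Psi(\phi)$ be the least number of edges meeting every directed cycle of tight edges. We will use the criterion of Guichard \cite{Gui}:
\begin{equation}\label{e.gui}
\text{if $\chic(G)<k/d$, then some $\phi:G\to K_{k/d}$ has $\Psi(\phi)=0$.}
\end{equation}
(Take $\phi=\lfloor k\theta\rfloor$. The fractional part of $k\theta$ increases along tight edges.) The plateaus arise because tight cycles become unavoidable strictly before homomorphisms disappear.

\begin{theorem}\label{t.lock}
For every rational $r=k/d>2$ there is an $\e>0$ such that, for $c\geq c_r(n)-\e$, w.h.p. every homomorphism $\phi:G_c\to K_{k/d}$ has $\Psi(\phi)\geq\e n$.
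\end{theorem}

When $r<4$, the vertices of a tight cycle can never be changed by recoloring one vertex at a time. So for these targets, which include all odd cycles, \emph{every} homomorphism has $\Omega(n)$ frozen vertices throughout an interval below the threshold. For ordinary colorings, freezing was predicted in \cite{ZK}. With sufficiently many colors, it was proved for typical colorings in \cite{AC,Mol} and for all colorings in \cite{Coj}.

In the other direction, we show that $c_r(n)$ is the threshold, with an error estimate that is uniform in $r$. This uniformity is what excludes plateaus at irrationals.

\begin{theorem}\label{t.sharp}
For any $r_0>2$ and $c_0,\e>0$ there is an $\eta>0$ with the following property. If $r\geq r_0$ is fixed and $c=c(n)\in[\e,c_0]$ satisfies $\mu_r(c)\leq\eta n$, then w.h.p. $G_{c-\e}$ either is $r$-colorable or has $g>r$.
\end{theorem}

For $r=2+1/\ell$ this gives the second conjecture of Frieze and Pegden, with $c_r(n)$ in place of a constant. We do not prove that $c_r(n)$ converges, and this is the only reason for the subsequence in Theorem \ref{t.stair}.

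Our proof gives no useful estimate for the lengths of the plateaus. We expect that they account for almost every $c$.

\begin{conjecture}
In Theorem \ref{t.stair}, $f(c)$ is rational for almost every $c$.
\end{conjecture}

\section{Structure of the paper}
Section \ref{s.pre} contains two routine lemmas. Theorem \ref{t.sharp} is proved in Section \ref{s.find}, by comparing random edges with random constraints on single vertices. Comparisons between different kinds of random constraints were used by Abbe and Montanari \cite{AM}. They also appear in the recent work of Carenini \cite{Car} and OpenAI \cite{OAI} on random $k$-SAT, where deletion arguments lead from approximate to exact satisfiability; see also Panchenko \cite{Pan}.

Theorem \ref{t.lock} is proved in Section \ref{s.force}. We impose a budget $\Psi\leq B$ and show that raising $B$ by a constant pays for a new random edge. This form of differential inequality follows Aizenman and Grimmett \cite{AG}. Tight cycles are long, however, so we need a global argument to prove it. If the inequality failed, many vertices would have restricted colors, each held in place by a long tight path. We show that these paths would branch regularly, and that a random graph has no room for such paths unless $\Psi$ is linear in $n$. To remove correlations we adapt the pinning technique of \cite{Mon,RT}.

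Theorem \ref{t.stair} is deduced in Section \ref{s.stair}.

\section{Exploring neighborhoods}\label{s.pre}
Throughout, $0<c\leq c_0$ for a constant $c_0$, and $N_R(\cdot)$ is the ball of radius $R$ around a vertex or a set.

\begin{lemma}\label{l.typ}
For each $\delta>0$ there are $\eta,\Delta>0$, and for each $R$ there is $C_R$, such that for fixed $\delta,R,K$ each of the following decreasing properties of $G_c$ fails with probability $O(1/n)$.
\begin{enumerate}[\bf P1]
\item Every subgraph with $v\leq\eta n$ vertices has at most $(1+\delta)v$ edges.
\item $\sum_v|N_R(v)|^2\leq C_Rn$. In particular $|N_R(W)|^2\leq C_Rn|W|$ for all $W$.
\item At most $\delta n$ of the balls $N_R(v)$ contain a cycle, and at least $e^{-c_0}n/2$ vertices are isolated.
\item For all but $\delta n$ vertices $v$, in every path $vy_1\dots y_K$ at least $K/2$ of the $y_i$ have degree at most $\Delta$.
\end{enumerate}
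\end{lemma}
\begin{proof}
Assume $\delta<1$. The first moment bound for {\bf P1} is $\sum_{v\leq\eta n}C^v(v/n)^{\max\{1,\delta v\}}=O(1/n)$. The other properties concern sums of local statistics. These have variance $O(n)$ by the Efron--Stein inequality, so it suffices to check their means. For {\bf P4}, the expected number of offending paths from $v$ is at most $(2c_0\sqrt{\pi_\Delta})^K+o(1)$, where $\pi_\Delta=\Pr(\mathrm{Po}(c_0)\geq\Delta-1)$. So $\Delta$ can be chosen independently of $K$.
\end{proof}

Fix $L$. If $N_L(v)$ induces a rooted tree $T$, let $G^v$ be $G$ with the edges of $T$ deleted. Let $w_1,\dots,w_m$ be the vertices at depth $L$, where $m=m(T)$. Put $\lambda(T)=(2c_0)^{e(T)}/\mathrm{aut}(T)$.

\begin{lemma}\label{l.cav}
Let $v,w_1',\dots,w_m'$ be independent random vertices. If $F\geq0$ is symmetric in its last $m$ arguments, then
\[\E\big[1_{N_L(v)\cong T}\,F(G_c^v,w_1,\dots,w_m)\big]\leq\lambda(T)\E F(G_c,w_1',\dots,w_m').\]
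Moreover $\sum_T\lambda(T)x^{|T|}<\infty$ for all $x>0$.
\end{lemma}
\begin{proof}
Sum over the at most $n^{e(T)+1}$ embeddings of $T$. Given the embedding, $G\mapsto G^v$ is injective and $\Pr(G)\leq(2c_0/n)^{e(T)}\Pr(G^v)$. For the last assertion, the sum $s_L=\sum x^{e(T)}/\mathrm{aut}(T)$ over rooted trees of depth at most $L$ satisfies $s_0=1$ and $s_L=\exp(xs_{L-1})$.
\end{proof}

\section{Finding colorings}\label{s.find}
Fix $r\geq r_0$ and write $\mu=\mu_r$. The constants in Lemmas \ref{l.pin}--\ref{l.half} depend only on $r_0$ and $c_0$.

Call two points of the circle adjacent if their distance is at least $1/r$. Divide the circle into $M$ equal arcs, where $M$ is even and $1/2-1/M\geq1/r_0$. Points in opposite arcs are then adjacent. Choose $L=L(r_0)$ so that any two points are joined by a walk of length exactly $L-1$.

In this section a \emph{pin} is a pair $(v,A)$, where $A$ is one of the arcs, and it demands that $\theta(v)\in A$. The \emph{cost} of a graph with pins is the least number of edges and pins violated by a map $\theta$. Give $G_c$ a list of $t$ independent uniformly random pins. Let $q_t(c)$ be the probability that a further random pin raises the cost. Let $h_t(c)$ be the probability that two random vertices are distinct and that joining them raises the cost. By Russo's formula, the derivative of the expected cost is at least $nh_t/2$. Hence
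\begin{equation}\label{e.h}
\int_0^ch_t\leq\frac{2(\mu(c)+t)}n.
\end{equation}

\begin{lemma}\label{l.pin}
For all $t\geq 0$, $\int_0^cq_t\leq C(\mu(c)+t+1)/n$.
\end{lemma}
\begin{proof}
Let $(v,A)$ be the new pin. Except with probability $O((t+1)/n)$, the ball $N_L(v)$ is a tree $T$ containing no earlier pin. Suppose that it is, and that the new pin raises the cost. Then no optimal map for $G^v$ and the $t$ pins sends $w_1,\dots,w_m$ to points with a common neighbor $z$. Otherwise we could recolor $T$ level by level, along a walk from a point of $A$ at the root to $z$ at depth $L-1$. We use this in two ways.

First, pinning all the $w_i$ to one fixed arc raises the cost of $G^v$. By Lemma \ref{l.cav}, the contribution of $T$ to $q_t$ is therefore at most $\lambda(T)M^m(q_t+\dots+q_{t+m-1})$.

Second, adding the star $vw_1,\dots,vw_m$ to $G^v$ raises the cost. So for some $i<m$, the edge $vw_{i+1}$ raises the cost of $G'=G^v+vw_1+\dots+vw_i$. Given $i,G',v,w_{i+1}$, there are at most $i!\,n^{e(T)-i-1}$ choices for $G$, and $\Pr(G)\leq(2c_0/n)^{e(T)-i}\Pr(G')$. So the contribution of $T$ is also $O_T(h_t)$.

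Thus for any $J$,
\[q_t\leq O_J(h_t)+\sum_{|T|>J}\lambda(T)M^m(q_t+\dots+q_{t+m-1})+O\Big(\frac{t+1}n\Big).\]
Let $Q=\sup_t\frac{n}{\mu(c)+t+1}\int_0^cq_t$, which is finite. Integrating and using \eqref{e.h} gives
\[Q\leq O_J(1)+Q\sum_{|T|>J}\lambda(T)M^mm^2.\]
Choose $J$ so that the last sum is at most $1/2$.
\end{proof}

\begin{lemma}\label{l.pair}
Let $S$ be a nonempty set of maps from $[n]$ to the circle, and let $F$ be the graph of pairs which no member of $S$ sends to adjacent points. Let $\sigma_m$ be the probability that some member of $S$ satisfies $m$ random pins. Then $\sigma_{2m}\,e(F)\leq Cn^2/m^2$ for $m\geq2$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_m$. Let $v$ have degree $\delta n$ in $F$. If $\theta\in S$ satisfies the pins, then no $F$-neighbor of $v$ is pinned to the arc opposite $\theta(v)$. So $\sigma\leq M(1-\delta/M)^m$, and $m\delta/M\leq\log(M/\sigma)$.

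Let $W$ count pairs of pins which send the ends of an edge of $F$ to opposite arcs. Its mean is $\nu=m(m-1)e(F)/(Mn^2)$. The degree bound gives $\Var W\leq\nu(1+2\log(M/\sigma))$. Since $\sigma\leq\Pr(W=0)\leq\Var W/\nu^2$, we have
\[\sigma_{2m}\nu\leq\sigma^2\nu\leq\sigma(1+2\log(M/\sigma))=O(1).\qedhere\]
\end{proof}

\begin{lemma}\label{l.half}
There is a constant $C_2$ such that if $1\leq\mu=\mu(c)\leq n$ and $\delta=C_2(\sqrt{\mu/n}+1/\mu)\leq c$, then $\mu(c-\delta)\leq\mu/2$.
\end{lemma}
\begin{proof}
Let $m=\lceil C_1\sqrt{n/\mu}\rceil$, where $C_1$ is large and $C_2$ is large in terms of $C_1$. By Lemma \ref{l.pin} and Markov's inequality there is $b\in[c-\delta,c]$ with
\[\mu'(b)\leq\frac{3\mu}\delta,\qquad\sum_{t<2m}q_t(b)\leq\frac{6Cm(\mu+2m)}{n\delta}\leq\frac12.\]
Let $G=G_b$ and $U=U_r(G)$. Define $F(G)$ and $\sigma_{2m}(G)$ from the set of optimal maps for $G$. The event $\mathcal E$ that some optimal $\theta$ satisfies $2m$ random pins has probability at least $1/2$. For each of the $U$ edges $e$ violated by such a $\theta$, the map $\theta$ is optimal for $G-e$, and $e\in F(G-e)$. So by Lemma \ref{l.pair},
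\[\E[U1_{\mathcal E}]\leq\frac{2c_0}n\E\big[e(F(G))\,\sigma_{2m}(G)\big]=O(n/m^2).\]
The Efron--Stein inequality and Russo's formula give $\Var U\leq c_0\mu'(b)$. Since $\E[U1_{\mathcal E}]\geq\mu(b)/2-\sqrt{\Var U}$, we obtain
\[\mu(b)\leq O(\mu/C_1^2)+2\sqrt{3c_0\mu/\delta}\leq\mu/2.\qedhere\]
\end{proof}

We also need Friedgut's theorem \cite[Theorem 1.1]{Fri}. For all $C,\alpha>0$ there is a $K$ such that any increasing graph property $\cA$ with $p\frac{d}{dp}\Pr(G_{n,p}\in\cA)\leq C$ agrees, with probability at least $1-\alpha$, with the property of containing a member of some list of graphs having at most $K$ edges each.

\begin{proof}[Proof of Theorem \ref{t.sharp}]
We may assume $c-\e\geq1/2$, as otherwise w.h.p. no component has two cycles. Apply Lemma \ref{l.half} repeatedly, until $\mu$ falls below a large constant $\mu_0$. The steps $\delta$ sum to $O(\sqrt\eta+1/\mu_0)$, which is at most $\e/3$ for suitable $\eta$ and $\mu_0$. So $U_r(G_{c-\e/3})\leq2\mu_0$ with probability at least $1/2$. Deleting edges at random, we see that $G_{c-2\e/3}$ is $r$-colorable with probability at least $\alpha_0=\frac12(\e/3c_0)^{2\mu_0}$.

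Let $\cA$ be the property of not being $r$-colorable, and $\cO$ the property $g\leq r$. Suppose that along a subsequence $\Pr(\cA\cap\cO)\geq2\alpha$ at $c-\e$, where $0<\alpha\leq\alpha_0$. We have $\Pr(\cA\cap\cO)=\Pr(\cO)-\Pr(\neg\cA)$, and $\Pr(\cO)$ is Lipschitz in $c$. So $\Pr(\cA\cap\cO)$ and $\Pr(\neg\cA)$ are both at least $\alpha$ on an interval of constant length in $[c-\e,c-2\e/3]$. Using Lemma \ref{l.pin}, choose $b$ in this interval at which the derivative of $\Pr(\cA)$ is $O(1)$ and
\begin{equation}\label{e.free}
\sum_{t<n^{1/3}}q_t(b)=o(1).
\end{equation}
Friedgut's theorem gives a constant $K\geq\max\{L,r/(r-2)\}$ and a property $\cB$, defined by subgraphs with at most $K$ edges, such that $\Pr(\cA\triangle\cB)\leq\alpha/2$ in $G_b$.

Let $Z$ consist of the edges having an end at distance less than $K$ from a cycle of length at most $K$. Its size is bounded in probability, and w.h.p. its components are unicyclic. It determines $\cO$. It also determines $\cB$ w.h.p., since $G_b$ contains many disjoint copies of every fixed tree.

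Condition on such a $Z$, of bounded size and satisfying $\cO$. Its \emph{boundary} consists of its vertices at distance $K$ from the cycles. Up to relabeling and $o(1)$ in total variation, $G_b-E(Z)$ is distributed as $G_b$ conditioned to have girth more than $K$, and the boundary vertices are independent random vertices. This conditioning has probability bounded away from zero. So by \eqref{e.free}, except with probability $o(1)$, if $G_b-E(Z)$ is $r$-colorable then it has an $r$-coloring which sends the whole boundary into one arc. Such a coloring extends to $Z$: color the cycles, and then color the attached trees level by level.

Thus $\Pr(\cA\mid Z)=a_n+o(1)$, where $a_n$ does not depend on $Z$. It follows that
\begin{align*}
\Pr(\cA\triangle\cB)&\geq\Pr(\cO)\min\{a_n,1-a_n\}-o(1)\\
&=\min\{\Pr(\cA\cap\cO),\Pr(\neg\cA)\}-o(1)\geq\alpha-o(1),
\end{align*}
a contradiction.
\end{proof}

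\section{Forcing tight cycles}\label{s.force}
Fix coprime $k>2d$ and $c_0$. In this section a \emph{coloring} is a homomorphism to $K_{k/d}$. Given $0<\gamma\leq1/2$ and integers $R,s$, a random \emph{system} $\omega$ has three independent parts:
\begin{itemize}
\item the graph $G=G_c$;
\item a list of $t$ \emph{pins} $(x_i,a_i)$, independent and uniform in $[n]\times\Z_k$, where $\Pr(t=s+i)=\gamma(1-\gamma)^i$ for $i\geq0$;
\item a list of $t'$ \emph{patches} $(x_i',\psi_i)$, independent and uniform in $[n]\times\Z_k^{[n]}$, where $\Pr(t'=i)=2^{-i-1}$ for $i\geq0$.
\end{itemize}
A \emph{solution} with budget $B$ is a coloring $\phi$ such that $\phi(x_i)=a_i$ for each pin, $\phi=\psi_i$ on $N_R(x_i')$ for each patch, and $\Psi(\phi)\leq B$. The budget is $B$ unless we say otherwise.

The lengths of the lists are chosen so that adding a random pin to $\omega$ gives a system whose law is at most $(1-\gamma)^{-1}\leq2$ times that of $\omega$. The same holds for a random patch, with the factor 2.

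Let $P=P(c,B)$ be the probability that $\omega$ is soluble, and let $D=P(c,B)-P(c,B-s)$. If $\omega$ is soluble, let $X$ be the proportion of the $kn$ possible pins that no solution satisfies. Otherwise let $X=0$. Thus $q=\E X$ is the probability that one more pin destroys solubility.

\begin{proposition}\label{p.key}
There are constants $\gamma,R,s,\beta,C>0$ such that for all large $n$, all $0<c\leq c_0$ and all $s\leq B\leq\beta n$,
\[q\leq C(D+P/n).\]
\end{proposition}

We will choose $\gamma,\beta$ and $R$ in terms of $k,d,c_0$ alone. Suppose that the proposition fails for these values. Then for every $s$ we can find $n,c,B$ for which both $n$ and $q/(D+P/n)$ are as large as we please. Until the proposition is proved, we work along such a sequence with $s\to\infty$. We choose it so that the quantities of the form $O_s(D+P/n)$ which appear below are $o(q)$. An event of probability $o(q)$ is \emph{negligible}.

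Solubility is decreasing in $G$, $t$ and $t'$. By Harris's inequality, it is negligible that $\omega$ is soluble and a given instance of {\bf P1}--{\bf P4} fails, or that $\omega$ is soluble and $t+t'>\sqrt n$. We discard these events when convenient.

\subsection{Restricting many vertices}
Let $Y$ be the event $X\geq\kappa$, with $\kappa$ as in the next lemma.

\begin{lemma}\label{l.jump}
There are $\gamma,\kappa>0$, depending only on $k,d,c_0$, such that $\Pr(Y)\geq\kappa q$ for large $s$.
\end{lemma}
\begin{proof}
Let $p_m$ be the probability that $\omega$ is soluble and that $m$ further random pins can each be satisfied, but cannot be satisfied together. After one random pin is added, the mean of $X$ is $\E[X(1-X)]+p_2$. This is at most $q/(1-\gamma)$, so
\[p_2\leq\E X^2+2\gamma q.\]
In the event defining $p_m$, there are $l<i$ such that the $l$th and $i$th pins are each compatible with the first $l-1$, but are not jointly so. Hence $p_m\leq m^22^mp_2$.

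Choose $L$ so that any two vertices of $K_{k/d}$ are joined by a walk of length exactly $L$. Suppose that $\omega$ is soluble and that no solution satisfies the random pin $(v,a)$. By Harris's inequality, at a cost of $O_s(P/n)$ we may assume that $N_L(v)$ is a tree $T$ and that no $x_i$ or $x_i'$ lies within distance $L+R$ of $v$.

The system with graph $G^v$ is soluble. We claim that none of its solutions gives $w_1,\dots,w_m$ a common color $b$. Otherwise, color the levels of $T$ along a walk from $a$ to $b$. No tight cycle uses an edge of $T$, since at its vertex nearest the root the two neighbors on the cycle would have the same color. So we would obtain a solution of $\omega$ satisfying $(v,a)$.

Therefore either two of the $w_i$ each have an unavailable color, or for some $b$ the pins $(w_i,b)$ can be satisfied separately but not together. Lemma \ref{l.cav} gives
\[q\leq\sum_T\lambda(T)\big(m^2k^2\E X^2+k^mp_m\big)+o(q)\leq C_0(\E X^2+\gamma q)+o(q),\]
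where $C_0\geq1$ depends only on $k,d,c_0$. Take $\gamma=\kappa=1/(4C_0)$. Then $2\kappa q\leq\E X^2\leq\kappa q+\Pr(Y)$.
\end{proof}

Let $Y^+\supseteq Y$ be the event that $\omega$ is soluble and that a proportion at least $\kappa/2$ of the possible pins are satisfied by no solution with $\Psi\leq B-1$. By Markov's inequality,
\begin{equation}\label{e.Y}
\Pr(Y^+)\leq\frac2\kappa(q+2D)=O(q).
\end{equation}
We say that a statement holds \emph{typically} if it is negligible that $Y$ occurs and the statement fails. By Lemma \ref{l.jump}, this means that it has probability $1-o(1)$ given $Y$.

\subsection{Removing correlations}
Independently of $\omega$, choose random vertices $u_1,u_2,\dots$, a random preference order on $\Z_k$ at each vertex, and a random $j\in\{0,\dots,\lfloor s/2\rfloor\}$. We now narrow down the set of solutions. To \emph{test} a vertex $v$, do nothing if $|N_R(v)|>s$. Otherwise go through $N_R(v)$ in increasing order, and at each vertex keep only those remaining solutions which give it its most preferred available color.

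Let $S_i$ be the set left after testing $u_1,x_1,\dots,u_i,x_i$, and put $S=S_j$. It consists of the solutions which are lexicographically best on the visited vertices. Consequently:
\begin{equation}\label{e.lex}
\text{if a set $\Sigma$ of solutions meets $S$, the same tests applied to $\Sigma$ leave $\Sigma\cap S$.}
\end{equation}
An assignment of colors to some vertices is a \emph{pattern}. It is \emph{feasible} if it extends to a member of $S$. Vertices $v_1,\dots,v_\ell$ are \emph{decoupled} if any feasible patterns on $N_R(v_1),\dots,N_R(v_\ell)$ have a common extension $\phi\in S$ with $\Psi(\phi)\leq B-s$.

\begin{lemma}\label{l.dec}
Fix $\ell$ and $\Lambda$. Let $(v_1,\dots,v_\ell)$ be either $(u_{j+1},\dots,u_{j+\ell})$ or $(x_{j+1},\dots,x_{j+\ell})$. It is negligible that $Y^+$ holds, the balls $N_R(v_i)$ are disjoint with total size at most $\Lambda$, and the $v_i$ are not decoupled.
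\end{lemma}
\begin{proof}
Let $\mathcal E$ be the part of this event in which some feasible patterns $\alpha_i$ on the balls have no common extension in $S$ at all. Continue the tests beyond step $j$, and let $S^{(i)}$ be the set remaining just before the turn of $v_i$. With conditional probability at least $k^{-\Lambda}$, every previously unvisited vertex of the balls prefers its color in $\alpha_i$ to all others. In that case some $\alpha_i$ has no extension in $S^{(i)}$.

Let $F(\Sigma,v)\in[0,1]$ be the proportion of patterns on $N_R(v)$ that extend to a member of $\Sigma$. We have shown that
\[k^{-2\Lambda}\Pr(\mathcal E)\leq\sum_{i=1}^\ell\E\big[1_{Y^+}\big(F(S_j,v_i)-F(S^{(i)},v_i)\big)\big].\]
Interchanging places $j+i$ and $s$ in the relevant list changes none of $Y^+,S_j,S^{(i)}$. So we may replace $v_i$ by $v$, where $v=u_s$ or $v=x_s$. Now $S^{(i)}\supseteq S_{j+\ell}$, and $\sum_j(F(S_j,v)-F(S_{j+\ell},v))\leq\ell$. Averaging over $j$, the right side is at most $2\ell^2\Pr(Y^+)/s=o(q)$.

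In the remaining case there is a $\phi\in S$ such that no member of $S$ with $\Psi\leq B-s$ agrees with $\phi$ on the $\ell$ balls. Mark the places of $v_1,\dots,v_\ell$ in their list, and the places of those among $u_1,x_1,\dots,u_j,x_j$ whose balls have size at most $s$. Form $\omega'$ by adding a patch with a fresh random $\psi$ at each marked vertex, and replacing each marked pin by a fresh random pin.

With conditional probability at least $k^{-2s^2-s}$, $\phi$ satisfies all the new constraints. Then $\omega'$ is soluble, and all its solutions lie in $S$ and agree with $\phi$ on the balls. So it is not soluble with budget $B-s$. For each of the at most $4^s$ fixed sets of marked places, the construction gives a system whose law is at most $4^s$ times that of $\omega$. Hence this case has probability at most $16^sk^{2s^2+s}D=o(q)$.
\end{proof}

Write $R=2R_0$. Call $v$ \emph{ordinary} if $N_{R+1}(v)$ induces a tree containing none of the $x_i$, the $x'_i$, or $u_1,\dots,u_j$. By {\bf P2} and {\bf P3}, typically all but $o(n)$ vertices are ordinary. Call $v$ \emph{tame} if all vertices of $N_{R_0}(v)$ are ordinary, and a pattern on $N_{R_0}(v)$ is feasible whenever its restriction to each edge is feasible.

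\begin{lemma}\label{l.tame}
Typically all but $o(n)$ vertices are tame.
\end{lemma}
\begin{proof}
Call an ordinary vertex $z$ \emph{faulty} if, for some neighbor $w$, there are feasible patterns $\alpha$ on $\{z,w\}$ and $\alpha'$ on the component of $z$ in $N_R(z)-zw$ which agree at $z$ but have no common extension in $S$. If all vertices of $N_{R_0}(v)$ are ordinary and none is faulty, then $v$ is tame, since we can build up a pattern one edge at a time. By {\bf P2} it is therefore enough to show, for fixed $\Lambda$, that typically only $o(n)$ faulty vertices have $|N_R(z)|<\Lambda$.

For each such $z$ fix $w,\alpha,\alpha'$, and let $a=\alpha(z)$. Let $z'$ be one of the $\Omega(n)$ ordinary isolated vertices. Form $\tilde\omega$ by replacing the edge $zw$ with $z'w$, and inserting the pins $(z,a),(z',a)$ in places $j+1,j+2$. The patches and the visited vertices are unchanged. Let $\tilde S$ be the set which the tests select for $\tilde\omega$.

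Let $\Sigma$ be the set of solutions of $\omega$ with $\phi(z)=\phi(z')=a$. It meets $S$. Every member of $\Sigma$ solves $\tilde\omega$, and every solution of $\tilde\omega$ with budget $B-1$ belongs to $\Sigma$. So $\tilde\omega\in Y^+$.

Suppose that $z,z'$ were decoupled in $\tilde\omega$. Then $\tilde S$ meets $\Sigma$, and $\tilde S\cap\Sigma=S\cap\Sigma$ by \eqref{e.lex}. So $\alpha'$, and $\alpha$ transferred to $\{z',w\}$, are feasible for $\tilde\omega$. They have a common extension in $\tilde S$ with budget $B-s$. This extension lies in $\Sigma$ and so in $S$, contrary to the choice of $\alpha,\alpha'$.

Thus $\tilde\omega$ lies in the negligible event of Lemma \ref{l.dec}. Given $j$, the map $(\omega,z,z')\mapsto\tilde\omega$ is injective, and $\Pr(\tilde\omega)=(1-\gamma)^2(kn)^{-2}\Pr(\omega)$. So the expected number of the vertices $z$, counted on $Y$, is $o(qn)$. Markov's inequality completes the proof.
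\end{proof}

\subsection{Following tight paths}
A \emph{node} is a pair $(v,a)$ such that some $\phi\in S$ has $\phi(v)=a$; we say that $\phi$ \emph{uses} the node. Draw an \emph{arc} from $(v,a)$ to $(w,a+d)$ if $vw$ is an edge and every member of $S$ using $(v,a)$ also uses $(w,a+d)$. A member of $S$ which uses a node uses all its descendants, and the arcs between them are tight edges.

Since $2d\not\equiv0\pmod k$, there is no path $(w,a-d)\to(v,a)\to(w,a+d)$. Hence
\begin{equation}\label{e.imm}
\text{distinct arcs incident with a node lie over distinct edges of $G$.}
\end{equation}

\begin{lemma}\label{l.path}
There is a $\rho>0$, depending only on $k,d,c_0$, with the following property. If $K+k<R_0$, then typically at least $\rho n$ nodes of each color start a directed path of length $K$.
\end{lemma}
\begin{proof}
Typically there are at least $\kappa n/2$ tame vertices $v$ with an unavailable color. For each of them choose $a$ so that $(v,a)$ is a node and $(v,a+1)$ is not. We claim that $(v,a)$ starts a path of length $K+k$.

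If not, then $(v,a)$ and its descendants lie over a subtree $T$ of depth less than $K+k$. Let $a_z$ be the color which they give to $z\in T$. For each edge $zw$ leaving $T$ there is no arc, so some pattern $(a_z,b)$ with $b\neq a_z+d$ is feasible on $zw$. Continue outwards with feasible patterns on edges. By tameness we get $\phi\in S$, with $\phi(v)=a$, in which no tight edge is directed out of $T$.

Add 1 to the colors on $T$. The result is a coloring in which no tight edge is directed into $T$. It has the same tight cycles as $\phi$, and the vertices of $T$ are ordinary, so it belongs to $S$. But it uses $(v,a+1)$. This proves the claim.

As $d$ is coprime to $k$, the first $k$ nodes of such a path have all $k$ colors. So for each color, the vertices under the required nodes have a $k$-neighborhood of size at least $\kappa n/2$. By {\bf P2} we can take $\rho=\kappa^2/(4C_k)$.
\end{proof}

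Take $\Delta$ from {\bf P4} with $\delta=\rho/(8k)$. Enlarge it so that, by {\bf P2}, at most $\rho n/8$ vertices have degree above $\Delta$. Then fix $K$ with
\begin{equation}\label{e.K}
(\rho/4)^5K/2\geq2k5^{5\Delta}.
\end{equation}
Let $H_0$ be the set of all nodes. An \emph{$i$-arc} is the first arc of a path, of length between 1 and $K$, that ends in $H_i$. Let $A_i$ be the set of nodes with an outgoing $i$-arc, and let $H_{i+1}$ be the set of nodes with at least three. By induction, $H_0\supseteq H_1\supseteq\cdots$. Whether an arc is an $i$-arc depends only on the descendants of its tail to depth $(i+1)K$.

\begin{lemma}\label{l.branch}
If $(I+2)K+k<R_0$, then typically $A_i$ contains at least $\rho n/2$ nodes of each color, for every $i\leq I$.
\end{lemma}
\begin{proof}
For $i=0$ this follows from Lemma \ref{l.path}. Let $\mathcal E$ be the event that $Y$ and the conclusions of Lemmas \ref{l.tame} and \ref{l.path} hold, and that the assertion is true for $i$ but false for $i+1$. We must show that $\mathcal E$ is negligible. We do this by switching.

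On $\mathcal E$, at least $\rho n/2$ nodes $x\notin A_{i+1}$ start a path of length $K$; fix one such path for each. At least $\rho n/4$ of these nodes lie over tame vertices which are not exceptional in {\bf P4}. A \emph{move} consists of
\begin{itemize}
\item such a node $x$;
\item a later node $(y,a)$ on its path, with $\deg y\leq\Delta$;
\item tame vertices $v_1,\dots,v_4$ of degree at most $\Delta$, with each $(v_l,a)\in A_i$.
\end{itemize}
By \eqref{e.K} there are at least $2k5^{5\Delta}n^5$ moves. The five \emph{centers} of a move are the $v_l$ and the vertex under $x$.

Fix an integer $M$. A sequence of $M$ moves is \emph{admissible} if its $5M$ centers are decoupled and have disjoint $R$-balls. By {\bf P2} and Lemma \ref{l.dec} for the $u_i$, typically all but $o(n^{5M})$ choices of centers have these properties. So, outside a negligible event, at least half of all sequences are admissible.

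To perform a move, transfer all edges at $v_1,\dots,v_4$ to $y$. Performing an admissible sequence gives a system $\omega^*$ with $\Pr(\omega^*)=\Pr(\omega)$, and with the same patches and visited vertices. The $v_l$ are now isolated, so we may agree to give them the color of $y$. With this convention every solution of $\omega^*$ solves $\omega$. Conversely, as $s\geq4\Delta M$, a solution of $\omega$ solves $\omega^*$ if it has $\Psi\leq B-s$ and satisfies $\phi(v_l)=\phi(y)$ in each move.

By decoupling, $S$ contains such solutions. Hence $\omega^*\in Y^+$, and by \eqref{e.lex} the set $S^*$ selected for $\omega^*$ is contained in $S$. Moreover, each move glues five $R_0$-balls into a tree. By decoupling and tameness, a pattern on this tree is feasible for $\omega^*$ exactly when its restriction to each edge was feasible for $\omega$.

We claim that, to depth $R_0$, the descendants of $x$ in $\omega^*$ form its old tree of descendants, with the old trees of the $(v_l,a)$ grafted on at $(y,a)$. Certainly $x$ is still a node and these arcs persist. Suppose that $(z,b)$ is a node of this grafted tree, of depth less than $R_0$, and that $w$ is a neighbor of $z$ not under the tree. Some pattern $(b,b')$ with $b'\neq b+d$ was feasible on the corresponding edge. Starting from a feasible pattern which uses $x$, we can recolor $w$ with $b'$ and continue outwards edge by edge. So no new arc appears, and the claim follows.

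Since $x\notin A_{i+1}$, each old descendant at depth $1,\dots,K$ had at most two outgoing $i$-arcs. In $\omega^*$, the node $(y,a)$ has at least four. The nodes strictly between $x$ and $(y,a)$ have at most three, and the other old descendants at these depths still have at most two. The grafted nodes are deeper than $(y,a)$. Thus $(y,a)$ is the unique nearest proper descendant of $x$ with at least four outgoing $i$-arcs.

We can therefore recover $y$ from $x$, $\omega^*$ and the random choices that define the tests. Given also the $v_l$, there are at most $5^{5\Delta}$ ways to give back the edges. So each outcome in $Y^+$ arises in at most $(k5^{5\Delta}n^5)^M$ ways, and
\[2^{M-1}\big(\Pr(\mathcal E)-o(q)\big)\leq\Pr(Y^+).\]
As $M$ was arbitrary, \eqref{e.Y} shows that $\mathcal E$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key}]
We choose the remaining constants. Take $\eta$ from {\bf P1} with $\delta=1/(k(4K+4))$, and let $\rho'=\rho^2/(4C_K)$. Choose $\beta>0$ with $3(2K+1)\beta\leq\eta$ and $3\beta<\rho'$. Let $I=\lceil k/\beta\rceil$ and $R_0=(I+2)K+k+1$. None of the earlier constants depended on $R$ or $\beta$.

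By Lemmas \ref{l.jump} and \ref{l.branch}, there is an outcome satisfying {\bf P1} and {\bf P2} in which $A_I$ has $\rho n/2$ nodes of one color. By {\bf P2}, $|H_I|\geq\rho'n$. We show that this is impossible.

\medskip\noindent\emph{Claim.} Let $W,Z$ be sets of nodes with $1\leq|W|\leq3\beta n$. Suppose that each node of $W$ starts two paths, of lengths between 1 and $K$ and with different first arcs, which end in $W\cup Z$. Then $|Z|>|W|/2$.

\medskip
Suppose not. The union of the paths has at most $(2K+1)|W|$ nodes. Those in $W$ have out-degree at least 2, and only those in $Z$ can have out-degree 0. So it has at least $|W|/2$ more arcs than nodes, and the same holds for the 2-core of its underlying graph. Project this 2-core to $G$. By \eqref{e.imm}, each vertex of the image has degree at least that of each of its at most $k$ preimages. Summing $\deg-2$, we find that the image has at least $|W|/(2k)$ more edges than vertices. This contradicts {\bf P1}, and proves the Claim.

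\medskip
Let $m=\lceil2\beta n\rceil$. Choose $i<I$ for which $Z=H_i\setminus H_{i+1}$ has size at most $\beta n$. For each node of $H_{i+1}$, fix three paths to $H_i$ of lengths between 1 and $K$, with different first arcs. Mark the nodes of $Z$. Then repeatedly mark any node of $H_{i+1}$ two of whose paths end at marked nodes. This process stops in fewer than $m$ steps, or else its first $m$ nodes would contradict the Claim. Since $|H_{i+1}|>m$, some nodes of $H_{i+1}$ remain unmarked. Each of them has two paths to unmarked nodes of $H_{i+1}$.

Let $x$ be one of these, and let $W_0$ be the set of those reachable from $x$. The Claim, with $Z=\emptyset$, gives $|W_0|>m$. Take $\phi\in S$ using $x$. All arcs among the descendants of $x$ are tight edges of $\phi$. So we can remove at most $B$ of them and order the descendants so that all other arcs go forwards.

Let $W$ be the last $m$ nodes of $W_0$ in this order, and let $Z'$ be the set of heads of the removed arcs. Follow the two paths from each node of $W$, stopping early just after any removed arc. They end in $W\cup Z'$. But $|Z'|\leq B\leq\beta n\leq|W|/2$, contrary to the Claim.
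\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lock}]
Take $c_0\geq c_r(n)$ for all large $n$, and fix the constants of Proposition \ref{p.key}. Let $v,w$ be random vertices. By Russo's formula, $-\partial_cP$ is at most $n$ times the probability that $\omega$ is soluble and $\omega+vw$ is not. At a cost of $O(P/n)$ in this probability, we may assume that $v,w$ are not within distance $R$ of any $x_i'$. Then $\omega+vw$ is soluble if $\omega$ has a solution with $\phi(v)=0$, $\phi(w)=d$ and $\Psi\leq B-1$. Comparing with two random pins, the probability is at most $k^2(3q+4D)+O(P/n)$. So there is a constant $C\geq1$ such that, for $s\leq B\leq\beta n$,
\begin{equation}\label{e.AG}
-\partial_cP(c,B)\leq Cn\big(P(c,B)-P(c,B-s)\big)+CP(c,B).
\end{equation}

We now let the budget grow with $c$. Put $\e=\beta/(8Cs)$ and $b=c_r(n)-\e$. For $b\leq c\leq b+\e$ let $F(c)=\E P(c,s\Pi)$, where $\Pi$ is Poisson with mean
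\[\nu=\frac{\beta n}{4s}+2Cn(c-b)\leq\frac{\beta n}{2s}.\]
Then
\[F'(c)=\E\,\partial_cP(c,s\Pi)+2Cn\E\big[P(c,s\Pi+s)-P(c,s\Pi)\big].\]
Except with exponentially small probability, $\nu/2\leq\Pi\leq2\nu$. Also $\Pr(\Pi=i)\leq2\Pr(\Pi=i-1)$ for $i\geq\nu/2$. So \eqref{e.AG} gives $F'\geq-CF-o(1)$.

W.h.p. $G_{c_r(n)}$ has no coloring, so $F(b+\e)=o(1)$. Therefore $F(b)=o(1)$. On the other hand, with probability $\gamma k^{-s}/2$ there are no patches and exactly $s$ pins, all of which agree with a prescribed coloring. Thus
\[F(b)\geq\tfrac12\gamma k^{-s}\Pr(G_b\text{ has a coloring with }\Psi\leq\beta n/8)-o(1).\]
Since $\e\leq\beta/8$, this proves the theorem for $c=b$. Larger $c$ follow by monotonicity.
\end{proof}

\section{Building the staircase}\label{s.stair}
We need two ways of lowering the circular chromatic number by deleting few edges.

\begin{lemma}\label{l.round}
If $2<k/d\leq r'$, then $U_{k/d}(G)\leq U_{r'}(G)+(d-k/r')\,e(G)$.
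\end{lemma}
\begin{proof}
Let $\theta$ be optimal for $r'$, and let $\phi=\lfloor k\theta+\xi\rfloor$ with $\xi$ uniform in $[0,1)$. An edge whose ends are at distance $x/k$ receives color difference $\lfloor x\rfloor$ or $\lceil x\rceil$, with mean $x$. If $x\geq k/r'$, it is violated by $\phi$ with probability at most $d-k/r'$.
\end{proof}

\begin{lemma}\label{l.acyc}
For each rational $r=k/d>2$ and $c,\delta>0$ there is a rational $r'\in(2,r)$ such that w.h.p. either $\chic(G_c)\geq r$ or $U_{r'}(G_c)\leq3\delta n$.
\end{lemma}
\begin{proof}
Assume {\bf P1} and $\chic(G_c)<r$. Take $\phi$ as in \eqref{e.gui}, and order the vertices so that tight edges go forwards. Cut this order into $O(1/\eta)$ blocks of at most $\eta n$ vertices.

Consider a component, with $v\geq1/\delta$ vertices, of the graph induced by a block. Deleting at most $\delta v+1\leq2\delta v$ edges leaves a tree. Root this tree and delete the edges whose depths lie in the least popular residue class modulo $\lceil1/\delta\rceil$. Do this for all such components. At most $3\delta n$ edges are deleted, and all remaining tight paths have length less than some constant $\ell\geq3$.

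Let $h(v)$ be the length of the longest remaining tight path ending at $v$. Then $\theta=(\phi+h/\ell)/k$ is an $r'$-coloring of the remaining graph, with $r'=k/(d+1/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.stair}]
Pass to a subsequence along which $c_r(n)$ tends to a limit $c_r$ for every rational $r>2$. Then $c_r\geq1$, and $c_r$ is nondecreasing in $r$. It tends to infinity with $r$, as $\chi(G_c)$ is w.h.p. bounded for each $c$. W.h.p.,
\begin{equation}\label{e.thr}
\chic(G_c)\leq\max\{r,g(G_c)\}\ \text{ if }c<c_r,\qquad\chic(G_c)>r\ \text{ if }c>c_r.
\end{equation}
For the first assertion, apply Theorem \ref{t.sharp} to $r$ and to the finitely many possible values of $g$ above $r$. Since $\Pr(g(G_c)\leq r)$ is bounded away from zero, Theorem \ref{t.sharp} also shows that, for $r\geq r_0$, $c\leq c_0$ and $\eta=\eta(r_0,c_0,\e)$,
\begin{equation}\label{e.rob}
\text{if $\mu_r(c)\leq\eta n$ for infinitely many $n$, then $c\leq c_r+\e$.}
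\end{equation}

For real $r>2$, put $c^-(r)=\sup_{r'<r}c_{r'}$ and $c^+(r)=\inf_{r'>r}c_{r'}$. Theorem \ref{t.lock}, \eqref{e.gui} and \eqref{e.thr} give
\[c^-(r)<c_r\qquad\text{for every rational }r>2.\]
In particular $c_r$ is strictly increasing in $r$. So $f(c)=\inf\{r:c_r>c\}$ is continuous and nondecreasing. It equals 2 on $(0,1]$, it is unbounded, and $f^{-1}(r)=[c^-(r),c^+(r)]$ for $r>2$. Part (a) follows from \eqref{e.thr} and $\chic\geq g$. We have also proved the rational half of (b).

Now fix a real $r>2$ and $\e>0$. Choose $r_0\in(2,r)$ and $c_0>c^+(r)$, and take $\eta$ as in \eqref{e.rob}. There is a fraction $k/d\in[r_0,r]$ with $d-k/r<\eta/c_0$. Indeed, if $r$ is rational we take $r$ itself, and otherwise we take a lower convergent of $r$ with large denominator. Choose a rational $r'>r$ for which $d-k/r'<\eta/c_0$ still holds. For $c<c^+(r)$, Lemma \ref{l.round} gives $\mu_{k/d}(c)\leq n^{2/3}+\eta n/2$ for large $n$. So by \eqref{e.rob},
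\[c^+(r)\leq c_{k/d}+\e.\]
Letting $\e\to0$, we get $c^+(r)=c^-(r)$ for irrational $r$, which completes (b). For rational $r$ we get $c^+(r)=c_r$.

Finally, let $r$ be rational and $c^-(r)<c<c_r$. By \eqref{e.thr}, part (c) will follow if $\chic(G_c)\geq r$ w.h.p. Suppose that this fails. Take $0<\e<c-c^-(r)$, with $\eta$ as above. Lemma \ref{l.acyc} and the concentration of $U_{r'}$ give a rational $r'\in[r_0,r)$ with $\mu_{r'}(c)\leq\eta n$ for infinitely many $n$. By \eqref{e.rob}, $c\leq c_{r'}+\e\leq c^-(r)+\e$, a contradiction.
\end{proof}

\end{document}
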